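\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\cR}{{\cal R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\head}[1]{\medskip\noindent\textbf{\em #1}}
\newcommand{\thm}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title{Trapped chords: starting time and accuracy of the destabilized\\
quasinormal mode expansion of Kerr black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A small, distant bump gives a black hole a new chain of trapped quasinormal modes. Numerical work indicates that these modes rebuild the vacuum waveform, from earlier times than the vacuum modes do and into the power-law tail. We prove quantitative versions of these statements for gravitational perturbations of Kerr, at every subextremal spin and for every multipole. For a P\"oschl-Teller reflector of width $\sigma$ at tortoise radius $x_0$, we find in closed form the time at which the sum over the chain starts to converge. This time is independent of the height of the bump, and it equals $-8Mx_0/(4M+\sigma)$ in Schwarzschild. For large $x_0$, the sum plus an explicit constant reproduces the vacuum waveform from then on, over any fixed fraction of the time to the first echo. The error is of order $x_0^{-2}$, and we compute its leading term exactly. In the same limit the trapped modes have no exceptional points, and their amplitudes obey the sum rules of a Fourier series.
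\end{abstract}

\maketitle

\head{Introduction.}
A perturbed black hole (BH) rings down through its quasinormal modes (QNMs), and BH spectroscopy aims to identify the remnant of a merger from their frequencies~\cite{Review}. A tiny change in the potential far from the BH can rearrange these frequencies completely~\cite{Nollert,Jaramillo,Cheung}. The early signal hardly changes, because the waves have not yet returned from the disturbance~\cite{Hui,May}. Two very different spectra can therefore describe almost the same waveform.

Oshita, Berti and Cardoso~\cite{OBC} asked which of the two is the better basis (see also~\cite{Rosato}). They compared the BH to a guitar and the distant reflector to the walls of a room. For Kerr BHs they found numerically that the modes of the room reproduce the vacuum waveform earlier than the vacuum QNMs do, that they also imitate its tail, and that the large excitation factors at avoided crossings~\cite{Motohashi} are suppressed. They suggested heuristically that the trapped modes approach a normal mode basis as the room grows.

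The starting time of the \emph{vacuum} expansion has since been traced to singularities at complex times, in Schwarzschild~\cite{AWS} and in Kerr~\cite{AWK} (see also~\cite{CKB,OshitaStokes}). For \emph{modified} systems, completeness is known for potentials with a discontinuity and no tail~\cite{Ching} and for a spiked, truncated model potential~\cite{NollertPrice}. Sums over cavity modes have been related to the BH response for mirrors near the horizon~\cite{Wang,Terashima}. None of these results applies to the Kerr problem of Ref.~\cite{OBC}, where the reflector is smooth and the response has a branch cut.

In this Letter we ask: when does the destabilized expansion start to converge, and how close is its sum to the Kerr waveform? We answer both questions analytically. We use units $G=c=2M=1$.

\head{Setup.}
Fix a multipole $(\ell,m)$ with $\ell\ge2$ and a spin $j=2a\in[0,1)$. Let $\Delta=r^2-r+a^2=(r-r_+)(r-r_-)$. The tortoise coordinate is
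\begin{equation}
x=r+\frac{r_+\ln(r-r_+)-r_-\ln(r-r_-)}{r_+-r_-}.
\label{tortoise}
\end{equation}
The Sasaki-Nakamura solution that is ingoing at the horizon behaves as ${\cal A}_{\rm in}e^{-i\omega x}+{\cal A}_{\rm out}e^{i\omega x}$ at infinity. The vacuum waveform of Ref.~\cite{OBC} is
\begin{equation}
h_{\rm G}(t)=\frac1{2\pi}\int_{-\infty}^\infty \cR(\omega)e^{-i\omega t}d\omega,
\qquad \cR=\frac{{\cal A}_{\rm out}}{{\cal A}_{\rm in}}.
\end{equation}

As in that work, we impose the outer boundary condition $e^{i\omega x}+\epsilon(\omega)e^{-i\omega(x-L)}$, where $L=2x_0$ is the echo time. Here $\epsilon$ is the reflectivity of the barrier $V_0/\cosh^2(x/\sigma)$, with $V_0,\sigma>0$:
\begin{equation}
\epsilon=\frac{\Gamma(i\sigma\omega)\Gamma(\gamma_+-i\sigma\omega)\Gamma(\gamma_--i\sigma\omega)}
{\Gamma(-i\sigma\omega)\Gamma(\gamma_+)\Gamma(\gamma_-)},
\end{equation}
and $\gamma_\pm=\frac12\pm(\frac14-V_0\sigma^2)^{1/2}$. The destabilized QNMs $\omega_n$ are the roots of
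\begin{equation}
F(\omega)\equiv\epsilon(\omega)\cR(\omega)e^{i\omega L}=1.
\end{equation}
The excitation factor of a simple root is
\begin{equation}
E_n=-i\operatorname*{Res}_{\omega_n}\frac{\cR}{1-F}=\frac{i\cR(\omega_n)}{F'(\omega_n)}.
\label{En}
\end{equation}
Since $\cR_{\ell m}(-\omega^*)=\cR_{\ell,-m}(\omega)^*$ and $\epsilon(-\omega^*)=\epsilon(\omega)^*$, every statement about $\re\omega>0$ has a mirror image for $\re\omega<0$. We write $\Sigma_\phi=\{\omega\ne0:|\arg\omega|\le\phi\}$.

We need three properties of $\cR$.

(a) It is analytic near every real $\omega\neq0$. The angular eigenvalue is simple there, and ${\cal A}_{\rm in}\ne0$ by mode stability on the real axis~\cite{AMPW,TdC}.

(b) As $\omega\to0$ in $\pm\Sigma_\phi$, with $\phi<\pi/2$, it is analytic and
\begin{equation}
\cR=\cR_0\exp\!\big[2i\omega\ln(\pm\omega)+ic_1\omega+O(\omega^2)\big],
\label{low}
\end{equation}
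where $\cR_0=(-1)^{\ell+1}$. This is the standard low-frequency expansion~\cite{MST,ST}. The constant $c_1$, given in Eq.~\eqref{c1}, is the same for both signs.

(c) For every $\phi<\pi/2$, it continues from the real axis to all large $\omega\in\Sigma_\phi$, with no zeros, poles or branch points, and
\begin{equation}
\ln\cR=-(\beta+iD)\,\omega+O(\ln|\omega|).
\label{high}
\end{equation}
The constants are defined by $D-i\beta=2x(-ia)$, with Eq.~\eqref{tortoise} continued through $\im r<0$:
\begin{align}
\beta&=\frac{3\pi}2+j+\frac{\arccos j}{\sqrt{1-j^2}},\\
D&=\frac{r_+\ln r_+-r_-\ln r_-}{r_+-r_-}\in[0,1-\ln2).
\end{align}
The role of the points $r=\pm ia$ is known, both for the vacuum QNM sum~\cite{AWK} and for the decay of $|\cR|$ at real frequency~\cite{Refl1,Refl2}. Our argument needs the two-sided estimate~\eqref{high} at complex frequency, for every multipole. We prove it in the Supplemental Material.

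For the bump, $\epsilon(0)=-1$, and Stirling's formula gives
\begin{equation}
\epsilon=-2i\sin(\pi\gamma_+)\,e^{-\pi\sigma\omega}[1+O(1/\omega)]
\label{epshigh}
\end{equation}
at large $\omega\in\Sigma_\phi$. The prefactor is nonzero for all $V_0>0$.

\head{Starting time of the destabilized expansion.}
Define
\begin{equation}
\beta'=\beta+\pi\sigma,\qquad Z=L-D+i\beta'.
\end{equation}

\thm{Theorem 1.}
\emph{Let $L>D$ and $\arg Z<\phi<\pi/2$. The QNMs of large modulus in $\Sigma_\phi$ are simple and form a single chain, with}
\begin{equation}
\omega_n=\frac{2\pi n}{Z}+O(\ln n),\quad
E_n=\frac{\cR(\omega_n)}{Z}\,[1+o(1)].
\label{chain}
\end{equation}
\emph{For every real $t$,}
\begin{equation}
\lim_{n\to\infty}\frac1n\ln\big|E_ne^{-i\omega_nt}\big|
=-\frac{2\pi\beta'}{|Z|^2}\,(t-t_*),
\label{rate}
\end{equation}
\emph{where}
\begin{equation}
\boxed{\;t_*=-\frac{2\beta x_0+\pi\sigma D}{\beta+\pi\sigma}\;}
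\label{tstar}
\end{equation}
\emph{The sum over the chain and its mirror image thus converges geometrically for $t>t_*$. Its terms grow exponentially for $t<t_*$.}

\smallskip
\emph{Proof.} By Eqs.~\eqref{high} and~\eqref{epshigh}, $F=e^{iZ\omega+g(\omega)}$ at large $|\omega|$, with $g$ analytic and $g=O(\ln|\omega|)$. Cauchy's estimate in a slightly wider sector gives $g'=O(\ln|\omega|/|\omega|)$. The roots are the solutions of $\omega=[2\pi n+ig(\omega)]/Z$ with integer $n$. For large $n$, the right-hand side is a contraction of the disc $|\omega-2\pi n/Z|\le\sqrt n$, and every large root in $\Sigma_\phi$ lies in the disc with its own $n$. There is therefore exactly one root for each large $n$. At that root $F'=iZ+g'$, which proves Eq.~\eqref{chain}. Using Eq.~\eqref{high} again,
\begin{equation*}
\ln|E_ne^{-i\omega_nt}|=2\pi n\,\im\frac{t+D-i\beta}{Z}+O(\ln n).
\end{equation*}
The imaginary part equals $-[\beta'(t+D)+\beta(L-D)]/|Z|^2$, which is $-\beta'(t-t_*)/|Z|^2$. \hfill$\square$

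\smallskip
In our time coordinate, the vacuum threshold of Ref.~\cite{AWK} is $t=-D$. The chain starts to converge earlier by $(L-D)\beta/\beta'$. For $j=0.7$ and $\sigma=1$, as in Ref.~\cite{OBC}, Eq.~\eqref{tstar} reads $t_*\simeq-1.35\,x_0-0.07$.

The threshold does not depend on $\ell$, $m$ or $V_0$. In particular, it does not return to its vacuum value as $V_0\to0$, so the starting time is unstable along with the spectrum. It does depend on the width: $t_*\to-2x_0$ as $\sigma\to0$, and $t_*\to-D$ as $\sigma\to\infty$.

Equation~\eqref{tstar} has a simple interpretation. The high-frequency behavior of the $k$th echo $\cR F^k$ singles out the complex time $-D+i\beta+kZ$. These times lie on a straight line, which crosses the real axis at $t_*$.

\head{Normal mode limit and absence of resonances.}
We now let $L\to\infty$ with the other parameters fixed. Constants $C$ may depend on those parameters, but not on $L$.

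By (a)--(c), we can fix a small angle $\eta>0$ with the following properties. On $\pm\Sigma_{2\eta}$, both $\cR$ and $\epsilon$ are analytic, the product $q=\epsilon\cR$ is bounded, and $|\cR|\le Ce^{-\beta|\omega|/2}$. The only zeros of $q$ there are finitely many real ones, $\hat\omega$, if any.

We call \emph{trapped} the QNMs in $\pm\Sigma_\eta$ with $|\omega|>\omega_c\equiv\pi/(2L)$. The cutoff keeps us away from the branch point. On the rays $\arg\omega=\pm\eta$ with $|\omega|\ge\omega_c$, Eqs.~\eqref{low}, \eqref{high} and~\eqref{epshigh} give
\begin{equation}
|\ln(\cR/\cR_0)|+|\ln(q/q_0)|\le C|\omega|\ln L,
\label{ray}
\end{equation}
where $q_0=(-1)^\ell$. For large $L$ we thus have $|F|<1$ on the upper ray and $|F|>1$ on the lower one.

\thm{Theorem 2.}
\emph{For large $L$ all trapped modes are simple. They can be labeled so that, uniformly in $n\ge1$ as $L\to\infty$,}
\begin{align}
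\omega_{\pm n}&=\pm\frac{(2n-\delta_\ell)\pi}{L}\,[1+o(1)],\nonumber\\
E_{\pm n}&=\frac{\cR(\omega_{\pm n})}{L}\,[1+o(1)],
\label{comb}
\end{align}
\emph{where $\delta_\ell=0$ for even $\ell$ and $\delta_\ell=1$ for odd $\ell$. Moreover,}
\begin{equation}
\sum_n|E_n|\to\int|\cR|\frac{d\omega}{2\pi},\quad
L\sum_n|E_n|^2\to\int|h_{\rm G}|^2dt.
\label{sumrules}
\end{equation}
\emph{For $0\le t\le L$, the terms with $|n|>N$ contribute at most $Ce^{-\beta N/L}$ to $\sum_nE_ne^{-i\omega_nt}$.}

\smallskip
\emph{Proof.} Work in $\Sigma_\eta$ with $|\omega|\ge\omega_c$. Cauchy's estimate, applied to $\ln q$ near $0$ and near $\infty$, gives
\begin{equation*}
|q'/q|\le C\ln L+C\sum_{\hat\omega}|\omega-\hat\omega|^{-1}.
\end{equation*}
For any fixed $A$ and large $L$, the discs $|\omega-\hat\omega|\le A/L$ have $|F|\le CAe^A/L<1$. Hence, uniformly on the set $|F|=1$,
\begin{equation}
F'/F=iL\,[1+o(1)].
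\label{logder}
\end{equation}
The roots are therefore simple, and Eq.~\eqref{En} gives $E_n$.

Along an arc of constant $|\omega|$, followed from the lower ray to the upper one, Eq.~\eqref{logder} shows that $|F|$ can cross $1$ only downward. It therefore crosses exactly once. The set $|F|=1$ is thus a single smooth curve, on which $d\omega=L^{-1}[1+o(1)]\,d\arg F$. The curve starts where $F=iq_0+o(1)$, and it meets a root each time $\arg F$ passes a multiple of $2\pi$. This gives $\omega_n$.

The sums in Eq.~\eqref{sumrules} are now Riemann sums with an exponentially decaying majorant. Their limits follow from dominated convergence and Parseval's identity.

Finally, $|q|\le C$ implies $\im\omega_n\le C/L$, and Eq.~\eqref{comb} implies $|\omega_n|\ge2|n|/L$. For $0\le t\le L$, each term is then at most $CL^{-1}e^{-\beta|n|/L}$. \hfill$\square$

\smallskip
This makes precise the normal mode picture proposed in Ref.~\cite{OBC}. It also goes beyond the cancellation between pairs of resonant modes studied there and in Ref.~\cite{Nakamoto}. In a large cavity no trapped mode is resonant: every amplitude is $O(1/L)$. The sum of their \emph{moduli} tends to a limit fixed by real-frequency scattering alone. This holds at every spin, including $j\simeq0.9$, where the vacuum $(2,2,5)$ and $(2,2,6)$ amplitudes are large and nearly opposite.

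\head{Reconstruction of the ringdown and of the tail.}
For even $\ell$, the comb~\eqref{comb} lacks its member at $\omega=0$, where $F$ has a branch point. For odd $\ell$, the branch point leaves a smaller constant offset. We account for both with a static term:
\begin{equation}
h_{\rm E}(t)=E_{\rm s}+\sum_{\rm trapped}E_ne^{-i\omega_nt},
\end{equation}
where, with $c_2=c_1+i\epsilon'(0)$,
\begin{equation}
E_{\rm s}=\begin{cases}
-L^{-1}+(c_2+2-2\ln L)L^{-2},&\ell\ \text{even},\\
2\ln2\;L^{-2},&\ell\ \text{odd}.
\end{cases}
\label{Es}
\end{equation}
Nothing in $h_{\rm E}$ is fitted, and it contains no branch cut integral.

\thm{Theorem 3.}
\emph{Fix $0<\theta<1$. As $L\to\infty$, uniformly for $t_*<t\le\theta L$,}
\begin{equation}
h_{\rm E}(t)-h_{\rm G}(t)=\frac{(-1)^{\ell+1}}{L^2}\,\Psi\Big(\frac tL\Big)+O\Big(\frac{\ln^2L}{L^3}\Big),
\label{main}
\end{equation}
\emph{where}
\begin{equation}
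\Psi(\tau)=\sum_{k=1}^\infty(-1)^{k\ell}
\left[\frac{k+1}{(k-\tau)^2}+\frac{k-1}{(k+\tau)^2}-\frac2k\right].
\label{Psi}
\end{equation}

\smallskip
\emph{Proof.} We use a contour argument of Abel-Plana type. Take $L$ so large that $\arg Z<\eta$ and $\theta L<L-2D$. Let $C_\pm$ start at $\omega_c$, follow the circle $|\omega|=\omega_c$ to $\arg\omega=\pm\eta$, and then run outward along that ray. On the circular parts $F=q_0e^{i\omega L}+o(1)$, so $F\ne1$ on $C_\pm$.

Close the region between $C_+$ and $C_-$ with the curve $\im(iZ\omega+g)=(2N+1)\pi$, for large $N$. Because $g'\to0$, this curve crosses $\Sigma_\eta$ at $|\omega|$ of order $N$ and has length $O(N)$. On it $F<0$, so $|1-F|=1+|F|$.

The sum over the enclosed modes is the clockwise integral of $\cR e^{-i\omega t}/[2\pi(1-F)]$. On the part of the boundary above the real axis, write
\begin{equation*}
\frac{\cR}{1-F}=\cR+\frac{\cR F}{1-F},
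\end{equation*}
and move the integral of the first term to the real axis.

We claim that the closing curve does not contribute as $N\to\infty$. Put $\omega=u+iv$. For $v\ge0$, the logarithm of the modulus of the remaining integrand is at most
\begin{equation*}
-(\beta+\beta')u-(L-2D-t)v+O(\ln N).
\end{equation*}
For $v\le0$ we use $(1+|F|)^{-1}\le|F|^{-\vartheta}$, valid for $0\le\vartheta\le1$. The corresponding bound is
\begin{equation*}
-(\beta-\vartheta\beta')u-[t+D+\vartheta(L-D)]\,|v|+O(\ln N).
\end{equation*}
At $\vartheta=\beta/\beta'$ the square bracket equals $t-t_*>0$. For slightly smaller $\vartheta$, both coefficients are strictly negative, which proves the claim.

Now add the mirror modes, and let $C_\pm$ include their mirror images, oriented from left to right. We obtain the exact identity
\begin{multline}
2\pi\,[h_{\rm E}-E_{\rm s}-h_{\rm G}]
=-\int_{-\omega_c}^{\omega_c}\cR\,e^{-i\omega t}d\omega\\
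+\int_{C_+}\frac{\cR Fe^{-i\omega t}}{1-F}d\omega
-\int_{C_-}\frac{\cR e^{-i\omega t}}{1-F}d\omega .
\label{exact}
\end{multline}
By Eq.~\eqref{ray}, these integrands decay along the rays on the scale $|\omega|\sim1/L$. Their expansion is therefore fixed by Eq.~\eqref{low}. We carry it out in the Supplemental Material, and it gives Eqs.~\eqref{Es}--\eqref{Psi}. \hfill$\square$

\smallskip
The profile $\Psi$ is independent of the spin, of $m$ and of the bump. It vanishes at $\tau=0$, with slope $4\zeta(3)$ for even $\ell$ and $-3\zeta(3)$ for odd $\ell$. The error at any fixed time is thus $O(L^{-3}\ln^2L)$. Over the whole window it is of order $L^{-2}$, and no other choice of the constant $E_{\rm s}$ can lower this order. By Theorem~2, the modes with $|n|\le3L\ln L/\beta$ already give this accuracy for $t\ge0$.

We can now say how much of the tail is captured. Rotate the integral for $h_{\rm G}$ onto the lower edges of $\pm\Sigma_\eta$ and insert Eq.~\eqref{low}. Terms analytic at the origin drop out, and the jump of the logarithm gives
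\begin{equation}
h_{\rm G}=(-1)^\ell\,t^{-2}+O(t^{-3}\ln^2t).
\end{equation}
This is consistent with the exponent $1.97$ fitted in Ref.~\cite{OBC}. Combining it with Eq.~\eqref{main}, we find
\begin{equation}
\lim_{L\to\infty}\frac{h_{\rm E}(\tau L)}{h_{\rm G}(\tau L)}=1-\tau^2\Psi(\tau),\qquad0<\tau<1.
\end{equation}
Throughout $1\ll t\ll L$ the relative error tends to zero. When $t$ is a small fraction of the echo time, the tail is distorted by a relative amount proportional to $(t/L)^3$.

\head{Discussion.}
For the boundary value problem of Ref.~\cite{OBC} we have shown that: (i) the sum over the destabilized chain starts to converge at the sharp time~\eqref{tstar}, which is set by the spin and by the position and width of the bump; (ii) in a large cavity the trapped modes are simple, have uniformly small amplitudes, and obey a Parseval identity; (iii) with one explicit constant, they reproduce the Kerr waveform from $t_*$ on, including the tail; (iv) the leading error is the universal function~\eqref{Psi}, which comes from the logarithmic phase of the long-range gravitational field.

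These results have limits. Theorem~1 holds for every $V_0>0$ and $x_0>D/2$, so it covers the cases computed in Ref.~\cite{OBC}. Theorems~2 and~3 are asymptotic at fixed $V_0$. For a weak bump $c_2\simeq1/(V_0\sigma)$, so Eq.~\eqref{main} is informative only when $L\gg1/(V_0\sigma)$. It does not give error bars for the weakest bumps of that work. We also make no claim about modes that run off along the imaginary axis, which the reconstruction does not need, or about extremal spin.

\section*{Supplemental Material}

\head{Expansion of the remainder.}
Since $t_*/L\to-\beta/\beta'>-1$, we may enlarge $\theta<1$ so that $\tau=t/L$ satisfies $|\tau|\le\theta$. Set $w=L\omega$, which makes the contours in Eq.~\eqref{exact} independent of $L$. Define
\begin{equation*}
f=q_0e^{iw},\quad \Lambda=\ln(\pm w),\quad b_k=c_k-2\ln L,
\end{equation*}
where the sign is that of $\re w$ and $k=1,2$. On the contours $\cR=\cR_0e^{\varphi_1}$ and $F=fe^{\varphi_2}$, with
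\begin{equation}
\varphi_k=\frac{iw}{L}(2\Lambda+b_k)+O\Big(\frac{|w|^2}{L^2}\Big).
\end{equation}
This holds along the entire rays: by Eq.~\eqref{low} for $|\omega|\le1$, and because $\varphi_k=O(|\omega|)$ for $|\omega|\ge1$. By Eq.~\eqref{ray}, we also have $|\varphi_k|\le C|w|\ln L/L$ on $C_\pm$.

Expand the integrands to first order in $\varphi_k$. On $C_\pm$ the function $fe^{s\varphi_2}$ stays away from $1$ for $0\le s\le1$. The remainder is therefore bounded by
\begin{equation*}
C\frac{|w|^2\ln^2L}{L^2}\exp\Big[-(1-\theta)|\im w|+C|w|\frac{\ln L}{L}\Big].
\end{equation*}
On the real segment it is $O(L^{-2}\ln^2L)$. With $d\omega=dw/L$, the total error is $O(L^{-3}\ln^2L)$.

The terms without $\Lambda$ are analytic across the imaginary axis. Their contours close at infinity and collapse onto the counterclockwise circle $|w|=\pi/2$. They contribute
\begin{equation*}
\frac{\cR_0}{2\pi L}\oint\Big[\frac{1+ib_1w/L}{1-f}+\frac{ib_2wf}{L(1-f)^2}\Big]e^{-iw\tau}dw
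\end{equation*}
to $h_{\rm E}-E_{\rm s}-h_{\rm G}$. This is zero for odd $\ell$ and $\cR_0(-L^{-1}+b_2L^{-2})$ for even $\ell$.

The terms with $\Lambda$ contribute $i\cR_0I/(\pi L^2)$, where
\begin{equation*}
I=-\int_{-\pi/2}^{\pi/2}\!U\,dw+\int_{C_+}\!U\,(K-1)\,dw-\int_{C_-}\!UK\,dw,
\end{equation*}
with $U=w\Lambda e^{-iw\tau}$ and $K=(1-f)^{-2}$. Shrink the radius $\pi/2$ to $\varrho\to0$, which leaves $I$ unchanged, and rotate the rays onto the imaginary axis. The value of $\Lambda$ on the right exceeds that on the left by $\pm i\pi$ at $w=\pm iy$. The small circle gives $-2\pi i\ln\varrho+o(1)$ for even $\ell$ and $o(1)$ for odd $\ell$. Hence
\begin{multline*}
\frac{iI}{\pi}=\lim_{\varrho\to0}\Big\{2(1-\delta_\ell)\ln\varrho
+\int_\varrho^\infty dy\;y\sum_{k\ge1}q_0^ke^{-ky}\\
\times\big[(k+1)e^{y\tau}+(k-1)e^{-y\tau}\big]\Big\}.
\end{multline*}
Subtract $2k$ from the square bracket. The resulting series can be integrated term by term down to $y=0$, and it gives $\Psi(\tau)$. The subtracted part is
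\begin{equation*}
\int_\varrho^\infty\frac{2q_0\,ye^{-y}\,dy}{(1-q_0e^{-y})^2}
=o(1)+\begin{cases}2-2\ln\varrho,&q_0=1,\\-2\ln2,&q_0=-1.\end{cases}
\end{equation*}
Thus $iI/\pi=\Psi+2$ for even $\ell$ and $\Psi-2\ln2$ for odd $\ell$. The constant~\eqref{Es} cancels everything except $\cR_0\Psi/L^2$. This completes the proof of Theorem~3.

\head{Reflectivity at low frequency.}
The ingoing $s=-2$ Teukolsky solution behaves at infinity as $R\to B_{\rm inc}r^{-1}e^{-i\omega x}+B_{\rm ref}r^3e^{i\omega x}$. With $\lambda$ the separation constant, one has~\cite{ST}
\begin{align}
\cR&=\frac{c_0}{16\omega^4}\frac{B_{\rm ref}}{B_{\rm inc}},\label{SNT}\\
c_0&=\lambda(\lambda+2)-6i\omega-12a\omega(a\omega-m).\nonumber
\end{align}
Let $\kappa=\sqrt{1-j^2}$ and $\Upsilon=\ell(\ell+1)$. For $\re\omega>0$, the amplitudes of Refs.~\cite{MST,ST} give, up to a factor $1+O(\omega^2)$,
\begin{multline*}
\frac{B_{\rm ref}}{B_{\rm inc}}=(-1)^{\ell+1}16\omega^4\,e^{2i\omega\ln2\omega-i(1-\kappa)\omega}\\
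\times\frac{\Gamma(\ell-1-i\omega)}{\Gamma(\ell+3+i\omega)}
\Big(1-i\kappa\omega+\frac{2mj\omega}{\Upsilon}\Big).
\end{multline*}
The last factor is the ratio of the two series in those amplitudes. Inserting $\lambda=\Upsilon-2-mj\omega(1+4/\Upsilon)+O(\omega^2)$ yields Eq.~\eqref{low}, with
\begin{multline}
c_1=2\ln2-1-\psi(\ell-1)-\psi(\ell+3)\\
-\frac{6}{\Upsilon(\Upsilon-2)}+\frac{4imj}{\Upsilon^2},
\label{c1}
\end{multline}
where $\psi$ is the digamma function. Since $c_1(-m)^*=c_1(m)$, the mirror symmetry gives the same constant for $\re\omega<0$.

\head{Angular eigenvalue at large complex frequency.}
Let $a>0$ and $c=a\omega$. The constant $\lambda$ is an eigenvalue of
\begin{align*}
H(c)&=H_0+c^2(1-z^2)-4cz-2mc,\\
H_0&=-\partial_z(1-z^2)\partial_z+\frac{(m-2z)^2}{1-z^2}+2,
\end{align*}
on $L^2(-1,1)$. For real $c$ the eigenvalues $\lambda_\ell$ are simple, and $\lambda_\ell/c\to2p_\ell$ as $c\to+\infty$~\cite{CO,COW}. The nondecreasing sequence $p_\ell$ is obtained by merging the two ladders
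\begin{equation*}
2N+1+|m\mp2|-(m\mp2)\mp4,\qquad N=0,1,\dots
\end{equation*}
Each $p_\ell$ is therefore an odd integer with $p_\ell\ge-3$. A value occurs at most twice, and twice only if it is at least $5$.

\thm{Lemma.}
\emph{For every $\phi<\pi/2$, the eigenvalue $\lambda_\ell$ continues analytically from the real axis to all large $c\in\Sigma_\phi$, and $\lambda_\ell/c\to2p_\ell$ uniformly there.}

\smallskip
\emph{Proof.} Set $k_0=5+2|m|$ and
\begin{equation*}
B(c)=\frac{H(c)}c+k_0=\frac{H_0}{c}+c(1-z^2)+(k_0-4z-2m).
\end{equation*}
The last term is at least $1$, so $\re B(c)\ge\cos\phi\,B(|c|)$ as quadratic forms. Hence
\begin{equation*}
B(c)^{-1}=B(|c|)^{-1/2}\,X\,B(|c|)^{-1/2},\quad\|X\|\le1/\cos\phi.
\end{equation*}
The Hilbert-Schmidt norm of $B(c)^{-1}$ is then at most that of $B(|c|)^{-1}$ divided by $\cos\phi$.

For real $c\ge1$, put $y=c(1-|z|)$ on each half of the interval. The form of $B(c)$ is bounded below by that of $-\partial_yy\partial_y+y+1$ on two copies of $(0,c)$. Cut these at the integers, with Neumann conditions. On $(k,k+1)$ with $k\ge1$, the eigenvalues are at least $k(1+\pi^2n^2)$, $n\ge0$. On $(0,1)$ we have a fixed positive Bessel operator, whose eigenvalues grow as $n^2$. By the min-max principle, the eigenvalues of $B(c)$ dominate a $c$-independent sequence with square-summable reciprocals.

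The regularized determinant $\det_2[1-\xi B(c)^{-1}]$~\cite{Simon} is therefore analytic and bounded for $c\in\Sigma_\phi$, $|c|\ge1$, locally uniformly in $\xi$. As $c\to+\infty$ it tends, by dominated convergence, to $\prod_\ell(1-\xi/\xi_\ell)e^{\xi/\xi_\ell}$ with $\xi_\ell=2p_\ell+k_0$. A bounded analytic function in a sector that converges along an interior ray converges uniformly in smaller sectors (Montel's theorem), and $\phi$ was arbitrary.

By Hurwitz's theorem, for large $c\in\Sigma_\phi$ a small disc around $2p$ contains as many eigenvalues of $H/c$ as there are $\ell$ with $p_\ell=p$. All of them tend to $2p$. If there is only one, it is analytic and we are done.

If there are two, we must exclude branch points at which they collide. Compose the angular Teukolsky-Starobinsky operator with the reflection $z\to-z$. The result is
\begin{equation*}
J(c)=e^{-cz}J_0\,e^{-cz},
\end{equation*}
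where $J_0$ multiplies the $\ell$th eigenfunction of $H_0$ by $(-1)^\ell(\ell+2)!/(\ell-2)!$, up to an overall sign. The Teukolsky-Starobinsky identities~\cite{TP,TdCC} state that $J$ commutes with $H$ and that, on eigenfunctions,
\begin{multline*}
J^2=\lambda^2(\lambda+2)^2-8c(c-m)\lambda(5\lambda+6)\\
+96c^2\lambda+144c^2(c-m)^2.
\end{multline*}
The two-dimensional spectral subspace of the pair consists of smooth spin-weighted functions and depends analytically on $c$. On it, the eigenvalues of $J/c^2$ approach the set $\{\pm4[(p^2-1)(p^2-9)]^{1/2}\}$. These two values are distinct because $p\ge5$.

For real $c$, the eigenvalue of $J$ on the $\ell$th harmonic is real and continuous in $c$. It never vanishes, because $J$ is injective. Its sign therefore alternates with $\ell$, as it does at $c=0$. The two members of the pair have consecutive $\ell$, so both signs occur. By continuity, $J$ has one eigenvalue near each of the two values for all large $c\in\Sigma_\phi$. Its two rank-one projections are then analytic and commute with $H$. The traces of $H$ against them are the required analytic eigenvalues. \hfill$\square$

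\head{Reflectivity at large complex frequency.}
We now prove property (c). The method is matching at a complex singular point, as used for asymptotic QNMs in Ref.~\cite{MN}, here with error bounds. Let $x_a=x(-ia)=(D-i\beta)/2$ and $y=x-x_a$.

\emph{Step 1: the function $r(x)$.} It solves $dr/dx=\Delta/\varpi$, where $\varpi=r^2+a^2$. The right-hand side is bounded away from the points $r=\pm ia$, so continuation can fail only if $r$ tends to one of them. The function $\re x$ is single valued in $r$ and equals $D/2$ at both points. Hence $r(x)$ continues from the real exterior to each of the open half-planes $\pm\re y>0$. As $y\to\infty$ in closed subsectors, $r/x\to1$ on the right, and $r\to r_+$ exponentially on the left.

Both continuations reach $r=-ia$ as $y\to0$. To see this, note that on the axis $r=-is$, $s>0$,
\begin{equation*}
\frac{d\re x}{ds}=\frac{s(s^2-a^2)}{|\Delta|^2},
\end{equation*}
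so $\re y\ge0$ there. The part $s>a$ of this axis, followed by a large arc, joins $-ia$ to the real exterior within $\re y>0$.

Next follow the curve $y<0$ that leaves $-ia$ toward the right. It cannot meet the negative imaginary axis. Nor can it meet the real axis, which is invariant under the real flow. It therefore stays in the fourth quadrant, where $\re x\to-\infty$ only at $r_+$. This curve and a small arc around $r_+$ join $-ia$ to the real exterior within $\re y<0$. (For $a=0$, use the lower side of the segment $0<r<1$.)

Both paths lie in the closed fourth quadrant, whose interior contains no singular point of the wave equation. Near $-ia$ we have $y\simeq-(r+ia)^2$, or $y\simeq-r^2/2$ if $a=0$. Passing from the first path to the second thus increases $\arg y$ from $0$ to $\pi$.

\emph{Step 2: the radial equation.} For $a>0$, the function $u=\varpi^{1/2}R/\Delta$ obeys~\cite{Teukolsky}
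\begin{equation}
u''+(\omega^2+2\omega P+Q)u=0,
\label{radial}
\end{equation}
where primes denote $d/dx$, $\mu=\lambda/\omega$, and
\begin{align*}
P&=\frac{i(2r-1)-am}{\varpi}-\frac{\Delta(8ir+\mu)}{2\varpi^2},\\
Q&=\frac{a^2m^2-2iam(2r-1)}{\varpi^2}-G^2-G',\\
G&=\frac{1-2r}{\varpi}+\frac{r\Delta}{\varpi^2}.
\end{align*}
By the Lemma, $\mu\to2ap$, where $p=p_\ell$. For $a=0$ we use the Regge-Wheeler equation instead, with $P=0$ and $Q=-(1-1/r)(\Upsilon/r^2-3/r^3)$.

Near $y=0$ the coefficients are convergent Laurent series in $y^{1/2}$:
\begin{equation*}
P=\frac{ik}{y}+O(y^{-1/2}),\quad
Q=\frac{1/4-d^2}{y^2}+O(y^{-3/2}).
\end{equation*}
For $a>0$ we find $d=1/4$ and
\begin{equation}
k=-1-\frac{\mu}{8a}\;\to\;k_\infty=-1-\frac p4\le-\frac14.
\label{kinf}
\end{equation}
For $a=0$ we have $d=1$ and $k=k_\infty=0$.

At the horizon, $Q-P^2=O(\Delta)$. At infinity, $P=O(1/r)$ and $Q=O(1/r^2)$. In closed subsectors of the two half-planes we therefore have $|P|\le C(1+1/|y|)$ and
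\begin{equation*}
|Q-P^2|+|P'|+|yP''|\le C/|y|^2.
\end{equation*}

\emph{Step 3: three solutions.} Let $\xi=\omega y$ with $\omega\in\Sigma_\phi$, and fix $\delta>0$ with $\phi+\delta<\pi/2$. The rays $\arg\xi=\pm\delta$ lie in $\re y>0$, and the ray $\arg\xi=\pi+\delta$ lies in $\re y<0$.

The outgoing solution $u_{\rm up}$ is the one that decays along $\arg\xi=\delta$. The incoming solution $u_{\rm dn}$ decays along $\arg\xi=-\delta$. The horizon solution $u_{\rm in}$ decays along $\arg\xi=\pi+\delta$. These conditions define the analytic continuations of the three solutions from real $\omega$. With unit amplitudes at infinity,
\begin{equation*}
u_{\rm in}\propto B_{\rm inc}u_{\rm dn}+B_{\rm ref}u_{\rm up}.
\end{equation*}

Take $Y$ and $|\omega|$ large. For $|\xi|\ge Y$ we have $|P|\le\frac12|\omega|\sin\delta$, so $\im\int(\omega+P)dx$ is monotonic along each ray. We apply the Liouville-Green theorem (Ref.~\cite{Olver}, Chap.~6, Theorem~11.1), with $(\omega+P)^2$ as the leading term of Eq.~\eqref{radial}. By Step~2, the variation of the error-control function from $y$ to infinity is at most $C/|\xi|$. Each decaying solution is therefore proportional to
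\begin{equation}
e^{\pm i(\omega x+\Phi)}\,[1+O(1/|\xi|)+O(1/|\omega|)],\quad\Phi=\int P\,dx,
\label{LG}
\end{equation}
uniformly on its ray, and the same estimate holds for $\pm u'/(i\omega)$. The upper sign belongs to $u_{\rm up}$.

In the right half-plane, normalize $\Phi$ by $e^{i\Phi}/r^2\to1$ (or $\Phi=0$ if $a=0$). Then $u_{\rm up}$ and $u_{\rm dn}$ are equal to the expressions~\eqref{LG}. Near $y=0$,
\begin{equation*}
e^{i\Phi}={\cal N}y^{-k}[1+O(y^{1/2})],
\end{equation*}
where ${\cal N}\ne0$ depends continuously on $\mu$. The same form holds on the left, with another constant.

\emph{Step 4: matching.} As $|\omega|\to\infty$, Eq.~\eqref{radial} converges, on compact sets of $\xi\ne0$, to Whittaker's equation
\begin{equation*}
v_{\xi\xi}+\Big[1+\frac{2ik_\infty}{\xi}+\frac{1/4-d^2}{\xi^2}\Big]v=0.
\end{equation*}
Rescale each of the three solutions so that its leading term is $e^{\pm i\xi}\xi^{\mp k}$. By Eq.~\eqref{LG}, its Cauchy data at $|\xi|=Y$ are bounded. Every subsequential limit solves Whittaker's equation and behaves as $e^{\pm i\xi}\xi^{\mp k_\infty}$ on the corresponding ray. This determines the limit uniquely, so
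\begin{align*}
u_{\rm up}&={\cal N}\omega^ke^{i\omega x_a}[v_{\rm up}+o(1)],\\
u_{\rm dn}&={\cal N}^{-1}\omega^{-k}e^{-i\omega x_a}[v_{\rm dn}+o(1)],\\
u_{\rm in}&\propto v_{\rm in}+o(1),
\end{align*}
together with their $\xi$ derivatives, uniformly in $\arg\omega$. Here
\begin{align*}
v_{\rm dn}&=(2i)^{-k_\infty}W_{k_\infty,d}(2i\xi),\\
v_{\rm up}&=(-2i)^{k_\infty}W_{-k_\infty,d}(-2i\xi),
\end{align*}
and $v_{\rm in}\propto W_{k_\infty,d}(2i\xi e^{-2\pi i})$. The continuation formula for $W$ (Ref.~\cite{DLMF}, Sec.~13.14) gives $v_{\rm in}\propto v_{\rm dn}+Sv_{\rm up}$, with
\begin{equation}
S=\frac{-2\pi i\,4^{-k_\infty}e^{i\pi k_\infty}}
{\Gamma(\frac12+d-k_\infty)\,\Gamma(\frac12-d-k_\infty)}.
\end{equation}
This constant never vanishes. For $a>0$, both arguments of $\Gamma$ are positive by Eq.~\eqref{kinf}. For $a=0$, $S=2i$. Taking Wronskians,
\begin{equation}
\frac{B_{\rm ref}}{B_{\rm inc}}=[S+o(1)]\,{\cal N}^{-2}\omega^{-2k}e^{-2i\omega x_a}.
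\end{equation}

For $a=0$ this ratio is $\cR$ itself. For $a>0$ we multiply by the factor in Eq.~\eqref{SNT}, in which
\begin{equation*}
c_0=4(p^2-3)a^2\omega^2[1+o(1)].
\end{equation*}
The coefficient is nonzero because $p$ is an integer. In both cases $\cR$ is analytic and free of zeros at large $\omega\in\Sigma_\phi$, and $\ln\cR=-2i\omega x_a+O(\ln|\omega|)$. This is Eq.~\eqref{high}. \hfill$\square$

\end{document}
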